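# One closed curve suffices: a short proof of the Lesourd–Unger–Yau theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a closed Schoen–Yau–Schick manifold of dimension $3\le n\le 7$, and let $X$ be any $n$-manifold. We give a short proof that $Y\# X$ has no complete metric of positive scalar curvature, and that every complete metric of nonnegative scalar curvature on it is Ricci-flat. We run the classical minimal hypersurface descent in a closed manifold and end with a closed curve that is noncontractible in $Y$. Noncompactness is then handled by one integration by parts along this curve. The proof uses no $\mu$-bubbles, barriers, free boundaries or limits of hypersurfaces.

## 1. Introduction

Manifolds are smooth and orientable. Unless stated otherwise they are connected and have no boundary. Homology has integer coefficients, and $\Delta=\operatorname{div}\nabla$. A *domain* is a compact connected codimension-zero submanifold with smooth, possibly empty, boundary.

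A closed oriented manifold $Y^n$ is *Schoen–Yau–Schick* (SYS) if there is a smooth map $f:Y\to T^{n-2}$ such that the class $[f^{-1}(t)]\in H_2(Y)$ of a regular fibre is not in the image of the Hurewicz map $\pi_2(Y)\to H_2(Y)$. This is the class $\mathcal C^n$ of [LUY]. It contains $T^n$.

**Theorem A.** *Let $3\le n\le 7$, let $Y^n$ be SYS, let $X^n$ be any manifold, and let $M=Y\# X$.*

*(a) $M$ has no complete metric with $R>0$.*

*(b) Every complete metric on $M$ with $R\ge 0$ is Ricci-flat.*

### Previous results

For closed $X$, the theorem follows from the descent method of Schoen and Yau [SY1]. The main theorem of Lesourd, Unger and Yau [LUY, Theorem 1.2] is Theorem A for $n=3$, and for $4\le n\le 7$ under an additional hypothesis called $(\lambda,\rho)$-contractibility. They take a limit of minimizers in an exhaustion. This requires curvature estimates, followed by either the classification of complete stable minimal surfaces or filling inequalities.

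The additional hypothesis is known to be unnecessary, by two methods.

- Chodosh and Li [CL] proved (a) for $Y=T^n$ and for products of an SYS manifold with a circle. Chen [Ch] extended their argument to every SYS manifold. One passes to an infinite cyclic cover, builds a prescribed mean curvature function adapted to the copies of $X$, and finds a $\mu$-bubble. One then places the bubble in a closed manifold, checks that the SYS property survives, and applies the closed case.

- Shi, Wang, Wu and Zhu [SWWZ] proved (a) for a larger class of open manifolds. They descend through free boundary hypersurfaces to a surface with boundary. They determine its topology far from the boundary by applying a $\mu$-bubble width estimate on a cover.

Part (b) is usually deduced from (a) by Kazdan's deformation theorem for complete metrics [K].

There are also results without a dimension bound. Dirac operator methods [WZ, Li] require enlargeability and spin hypotheses. Building on the singular dimension descent of Bi and Zhu [BZ], Jia [J] treats closed SYS manifolds, and certain complete manifolds with uniformly positive scalar curvature, using $\mu$-bubbles and conformal blow-up.

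### What is new

Theorem A is known, and the contribution here is its proof. We derive it from a statement about closed manifolds that has no curvature hypothesis. For a metric $g$ and a function $\psi$, write
$$
S(g,\psi)=R_g-2\Delta_g\psi-|\nabla\psi|_g^2
$$
for Perelman's weighted scalar curvature. Thus $S(g,0)=R_g$.

**Theorem B.** *Let $3\le n\le 7$ and let $Y^n$ be SYS. Let $(N^n,g)$ be closed and oriented, let $p:N\to Y$ be a continuous map of degree one, and let $\psi\in C^\infty(N)$. Then there is a smooth closed curve in $N$ whose image under $p$ is noncontractible, and whose periodic unit-speed parametrization $\gamma:\mathbb R\to N$ satisfies*
$$
\int_{\mathbb R} S(g,\psi)(\gamma(s))\,\varphi(s)^2\,ds\le 4\int_{\mathbb R}\varphi'(s)^2\,ds \tag{1}
$$
*for every compactly supported Lipschitz function $\varphi$ on $\mathbb R$.*

To obtain (a), we close up a large compact piece of $M$ with an arbitrary metric and apply Theorem B. The curve must pass through the $Y$ summand, because it is noncontractible in $Y$. Along the curve, a cutoff of width $b$ has energy $2/b$, whatever the geometry of $M$. So it does not matter that the minimal hypersurfaces may enter the region where the metric is uncontrolled.

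Thus the proof of (a) consists of the closed descent and a cutoff on the real line. The constructions that earlier proofs add to the descent are not needed. We also prove (b) directly, without Kazdan's theorem.

The ingredients have precedents. Weighted descent goes back to [FCS, GL, SY3], and we use it in the form found in [BHJ, BH]. Chu and Zhu [CZ] descend to a curve in compact SYS manifolds. Testing a stability inequality along a curve is the Bonnet–Myers argument, as used in [SY2, GL]. Closing up a compact piece is familiar from relative index theory [GL]. The observation that a suitable loop cannot avoid the torus summand appears in the two-dimensional warm-up of [LUY]. To my knowledge, the new step is to choose the last slice by its homotopy class in $Y$ and to postpone all localization to that slice.

### Standard facts used

Besides elementary algebraic topology and the usual variation formulas, we use only the following.

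**(F1)** In a closed oriented Riemannian manifold of dimension $3\le k\le 7$, every class in $H_{k-1}$ has an area-minimizing representative $\sum_j m_j\Gamma_j$. The sum is finite, the $m_j$ are positive integers, and the $\Gamma_j$ are disjoint closed oriented smooth embedded hypersurfaces. In particular, each $\Gamma_j$ is two-sided, minimal and stable [F, Chapter 5].

**(F2)** In a closed Riemannian manifold, every nontrivial free homotopy class of loops contains a shortest loop, which is a smooth closed geodesic (Cartan's theorem; see [dC, Chapter 12]).

**(F3)** On a compact connected manifold, with the Neumann condition if there is a boundary, a weighted Laplacian plus a smooth potential has a smooth positive lowest eigenfunction. The Neumann problem $\Delta w=F$ has a smooth solution whenever $F$ is smooth with mean zero.

## 2. One step of the descent

This lemma is standard, and we include its proof. Functions on an ambient manifold are pulled back to an immersed submanifold without change of notation.

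**Lemma 1.** *Let $(V,g)$ have dimension at least $2$, and let $\psi\in C^\infty(V)$. Let $\Sigma$ be a closed two-sided immersed hypersurface, possibly disconnected, that is a stable critical point of the weighted area $\int_\Sigma e^\psi$. Then there is $\hat\psi\in C^\infty(\Sigma)$ such that, for the induced metric $g_\Sigma$,*
$$
S(g_\Sigma,\hat\psi)\ge S(g,\psi)\quad\text{on }\Sigma .
$$

*Proof.* We may assume that $\Sigma$ is connected. Let $\nu$ be a unit normal, $A$ the second fundamental form, and $H=\operatorname{div}_\Sigma\nu$. The first variation of weighted area at normal speed $\phi$ is $\int_\Sigma(H+\partial_\nu\psi)\phi\, e^\psi$. Hence $H+\partial_\nu\psi=0$. The linearization of $H+\partial_\nu\psi$ is
$$
J\phi=-\Delta_\Sigma\phi-\langle\nabla^\Sigma\psi,\nabla^\Sigma\phi\rangle-P\phi,
\qquad P=|A|^2+\operatorname{Ric}(\nu,\nu)-\nabla^2\psi(\nu,\nu).
$$
The operator $J$ is symmetric for the weight $e^\psi$, and stability says that its lowest eigenvalue $\lambda$ is nonnegative. Write a positive lowest eigenfunction as $e^w$. Then
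$$
-\Delta_\Sigma w-|\nabla^\Sigma w|^2-\langle\nabla^\Sigma\psi,\nabla^\Sigma w\rangle=P+\lambda ,
$$
and therefore
$$
S(g_\Sigma,\psi+w)=S(g_\Sigma,\psi)+2P+2\lambda+|\nabla^\Sigma w|^2. \tag{2}
$$

On the other hand, along $\Sigma$ we have
$$
\begin{aligned}
R_g&=R_{g_\Sigma}+2\operatorname{Ric}(\nu,\nu)+|A|^2-H^2,\\
\Delta_g\psi&=\Delta_\Sigma\psi+\nabla^2\psi(\nu,\nu)+H\,\partial_\nu\psi,\\
|\nabla\psi|^2&=|\nabla^\Sigma\psi|^2+(\partial_\nu\psi)^2 .
\end{aligned}
$$
These identities also hold when $\Sigma$ is a curve, with $R_{g_\Sigma}=0$. They give
$$
S(g,\psi)=S(g_\Sigma,\psi)+2P-|A|^2-(H+\partial_\nu\psi)^2. \tag{3}
$$
By (2) and (3), the function $\hat\psi=\psi+w$ has the required property. ∎

## 3. Proof of Theorem B

Let $\beta_1,\dots,\beta_{n-2}\in H^1(Y)$ be the pullbacks under $f$ of the standard generators of $H^1(T^{n-2})$. Define $z_k\in H_k(Y)$ by
$$
z_n=[Y],\qquad z_{k-1}=z_k\frown\beta_{n-k+1}\quad(3\le k\le n).
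$$
By Poincaré duality, $z_2=\pm[f^{-1}(t)]$. So $z_2$ is not in the image of the Hurewicz map.

**Step 1: descent to a surface.** For $k=n,n-1,\dots,2$ we construct a closed oriented, possibly disconnected, $k$-manifold $\Sigma_k$, an immersion $\iota_k:\Sigma_k\to N$, and a function $\psi_k\in C^\infty(\Sigma_k)$. With $g_k=\iota_k^*g$ and $p_k=p\circ\iota_k$, they will satisfy
$$
(p_k)_*[\Sigma_k]=z_k,\qquad S(g_k,\psi_k)\ge S(g,\psi)\circ\iota_k . \tag{4}
$$

Start with $\Sigma_n=N$ and $\psi_n=\psi$. Suppose that $\Sigma_k$ is given and $k\ge3$. The weighted area $\int e^{\psi_k}$ of a hypersurface in $\Sigma_k$ is its area in the metric $e^{2\psi_k/(k-1)}g_k$. Apply (F1) in this metric, on each component, to the class
$$
[\Sigma_k]\frown p_k^*\beta_{n-k+1}.
$$
Let $\Sigma_{k-1}$ be the disjoint union of $m_j$ copies of each resulting $\Gamma_j$, with its natural immersion into $\Sigma_k$ and hence into $N$. Naturality of the cap product gives
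$$
(p_{k-1})_*[\Sigma_{k-1}]=(p_k)_*\big([\Sigma_k]\frown p_k^*\beta_{n-k+1}\big)=z_k\frown\beta_{n-k+1}=z_{k-1}.
$$
Lemma 1 supplies $\psi_{k-1}$, and (4) holds for $k-1$.

**Step 2: a curve that is noncontractible in $Y$.** Some loop in $\Sigma_2$ has noncontractible image under $p_2$. Otherwise $p_2$ would lift, component by component, to the universal cover $\widetilde Y$. By the Hurewicz theorem, every class in $H_2(\widetilde Y)$ is represented by a map of $S^2$. The same would then hold for $z_2=(p_2)_*[\Sigma_2]$, a contradiction.

By (F2), the free homotopy class of this loop in $\Sigma_2$ contains a shortest loop for the metric $e^{2\psi_2}g_2$. Regard it as an immersion of a circle $\Sigma_1$ into $\Sigma_2$. It need not be embedded. Its image in $Y$ is noncontractible.

This immersion is two-sided because $\Sigma_2$ is oriented. It is a stable critical point of $\int e^{\psi_2}$ because variations preserve the free homotopy class. Lemma 1 and (4) therefore give $\psi_1\in C^\infty(\Sigma_1)$ with
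$$
S(g_1,\psi_1)\ge S(g,\psi)\circ\iota_1, \tag{5}
$$
where $\iota_1:\Sigma_1\to N$ is the composite immersion and $g_1=\iota_1^*g$.

**Step 3: integration by parts.** Parametrize $\Sigma_1$ periodically by $g_1$-arclength $s\in\mathbb R$. Composing with $\iota_1$ gives a unit-speed curve $\gamma:\mathbb R\to (N,g)$. With $v=d\psi_1/ds$, inequality (5) reads
$$
S(g,\psi)(\gamma(s))\le -2v'(s)-v(s)^2 .
$$
For compactly supported Lipschitz $\varphi$ we obtain
$$
\int_{\mathbb R} S(g,\psi)(\gamma)\,\varphi^2
\le\int_{\mathbb R}\big(4v\varphi\varphi'-v^2\varphi^2\big)
=\int_{\mathbb R}\big(4\varphi'^2-(2\varphi'-v\varphi)^2\big)
\le 4\int_{\mathbb R}\varphi'^2 .
$$
This is (1). ∎

## 4. Proof of Theorem A(a)

Let $B\subset Y$ be the closed ball used to form the connected sum. Regard $K=Y\setminus\operatorname{int}B$ as a compact subset of $M$. Given a metric on $M$, put
$$
K_r=\{x\in M:\operatorname{dist}(x,K)\le r\}.
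$$
We prove a quantitative statement that does not require completeness. It is an analogue of the shielding theorem for the ADM mass in [LLU].

**Proposition 2.** *Let $M$ be as in Theorem A, let $g$ be any metric on $M$, and let $a,b,c>0$. Suppose that $K_{a+b}$ is compact, that $\psi$ is smooth on a neighbourhood of $K_{a+b}$, and that*
$$
S(g,\psi)\ge c\ \text{ on }K_a,\qquad S(g,\psi)\ge0\ \text{ on }K_{a+b}.
$$
*Then $abc\le4$.*

*Proof.* If $M$ is closed, let $N=M$. Otherwise, let $N$ be the double of a domain that contains $K_{a+b}$ in its interior. In both cases $N$ is a closed oriented manifold containing a neighbourhood of $K_{a+b}$. Using a partition of unity, choose a smooth metric and a smooth function on $N$ that agree with $g$ and $\psi$ on an open set $U\supset K_{a+b}$. Nothing is required of them elsewhere.

Collapsing $B$ to a point $y_0$ gives a map $K\to Y$ that sends $\partial K$ to $y_0$. It maps $\operatorname{int}K$ onto $Y\setminus\{y_0\}$ by an orientation-preserving homeomorphism. Extend it by the constant $y_0$ to a map $p:N\to Y$. This map has degree one.

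Let $\gamma$ be the curve given by Theorem B. Since $p\circ\gamma$ is not constant, $\gamma$ meets $K$. Shift the parameter so that $\gamma(0)\in K$.

Until it first leaves $U$, in either time direction, $\gamma$ is a unit-speed curve in $(M,g)$, so $\gamma(s)\in K_{|s|}$. Since $K_{a+b}$ is a compact subset of $U$, the curve cannot leave $U$ while $|s|\le a+b$. Thus
$$
\gamma(s)\in K_{|s|}\qquad\text{for }|s|\le a+b .
$$

Let $\varphi$ equal $1$ on $[-a,a]$, vanish for $|s|\ge a+b$, and be linear on the two remaining intervals. Then (1) gives
$$
2ac\le\int_{-a-b}^{a+b} S(g,\psi)(\gamma)\,\varphi^2\le4\int_{\mathbb R}\varphi'^2=\frac8b .
$$
Hence $abc\le 4$. ∎

*Proof of Theorem A(a).* Suppose that $g$ is complete and $R_g>0$. Every $K_r$ is compact, and $c=\min_{K_1}R_g$ is positive. Proposition 2 with $\psi=0$ and $a=1$ gives $bc\le4$ for every $b>0$, which is impossible. ∎

## 5. Proof of Theorem A(b)

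We use the classical perturbation in the direction of $-\operatorname{Ric}$, as in [K]. Proposition 2 accepts any weight on a compact set, so we do not need to construct a complete conformal metric.

Suppose that $g$ is complete, $R_g\ge0$, and $\operatorname{Ric}_g(x_0)\ne0$ at some point $x_0$. Choose a smooth compactly supported function $\chi:M\to[0,1]$ that equals $1$ on a neighbourhood of $K\cup\{x_0\}$. Choose a domain $D$ whose interior contains $\operatorname{supp}\chi$.

**Step 1: positivity on $D$.** Put $q=-\chi\operatorname{Ric}_g$ and $g_t=g+tq$. The first variation of scalar curvature is
$$
\dot R=\frac{d}{dt}\Big|_{t=0}R_{g_t}=\operatorname{div}\operatorname{div}q-\Delta\operatorname{tr}q+\chi|\operatorname{Ric}_g|^2 .
$$
The first two terms integrate to zero over $D$. So the mean value $m$ of $\dot R$ over $(D,g)$ is positive. By (F3), we can solve
$$
2\Delta_g w=\dot R-m\ \text{ in }D,\qquad \partial_\nu w=0\ \text{ on }\partial D .
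$$
Then, uniformly on $D$,
$$
S(g_t,tw)=R_g+t(\dot R-2\Delta_g w)+O(t^2)=R_g+tm+O(t^2).
$$
Fix $t>0$ so small that $h=g_t$ is a metric and $S(h,tw)\ge c:=tm/2$ on $D$. The metric $h$ equals $g$ outside $\operatorname{supp}\chi$. Hence $h$ is complete, $R_h\ge0$ outside $D$, and $w$ satisfies the Neumann condition for $h$.

From now on all geometric quantities, including the sets $K_r$, refer to $h$. For $u\in C^\infty(D)$, integration by parts gives
$$
\begin{aligned}
c\int_Du^2\le\int_D S(h,tw)\,u^2
&=\int_D\big(R_hu^2+4tu\langle\nabla u,\nabla w\rangle-t^2u^2|\nabla w|^2\big)\\
&\le\int_D\big(R_hu^2+4|\nabla u|^2\big).
\end{aligned}\tag{6}
$$

**Step 2: a weight on a large domain.** Choose $a>0$ with $\chi=1$ on $K_a$, and then choose $b>4/(ac)$. By completeness, $K_{a+b}$ is compact. Let $\Omega$ be a domain whose interior contains $D\cup K_{a+b}$.

We have $\chi\le1$ on $D$, while $\chi=0$ and $R_h\ge0$ outside $D$. So (6) implies
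$$
\int_\Omega\big(4|\nabla u|^2+(R_h-c\chi)u^2\big)\ge0\qquad\text{for all }u\in C^\infty(\Omega).
$$
Thus the lowest Neumann eigenvalue of $-4\Delta+R_h-c\chi$ on $\Omega$ is nonnegative. If $u>0$ is a corresponding eigenfunction, then
$$
S(h,2\log u)=R_h-\frac{4\Delta u}{u}\ge c\chi\qquad\text{on }\Omega .
$$
Proposition 2, applied to $h$ and $\psi=2\log u$, gives $abc\le4$. This contradicts the choice of $b$. Therefore $\operatorname{Ric}_g\equiv0$. ∎

## 6. Remarks

1. As in [LUY], we assumed that $X$ is orientable. If it is not, the orientation cover of $Y\# X$ has the form $Y\# X'$ with $X'$ orientable. So Theorem A holds in that case too.

2. Sections 4 and 5 use the connected sum only to obtain a degree-one map $M\to Y$ that is constant outside a compact set $K$. Theorem A and Proposition 2 hold, with the same proofs, for every oriented $M$ admitting such a map.

3. The bound $n\le7$ is used only in (F1).
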